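\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{The Four-Color Theorem Without Reducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Steinberger's 2822 $D$-reducible configurations, together with the vertices of degree 3 and 4, are unavoidable in all planar triangulations, whether internally 6-connected or not. This removes Birkhoff's theorem on short circuits, and with it the last reducers, from the proof of the four-color theorem. The simplification is partial: Steinberger's finite verifications are quoted and are not replaced.
\end{abstract}

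\section{Introduction}

According to the four-color theorem, four colors suffice for the vertices of any loopless planar graph. The accepted proofs follow the plan of Heesch \cite{heesch}, which is to list configurations that a smallest counterexample cannot contain and then to show by discharging that it contains one of them. Appel and Haken \cite{ah1,ah2} needed almost 1500 configurations. Robertson, Sanders, Seymour and Thomas \cite{rsst} needed 633. In both proofs many configurations come with a \emph{reducer}, a smaller graph that takes the place of the configuration in the induction and that must be shown to create no loops. Steinberger \cite{st} found a set $\U$ of 2822 configurations that are all $D$-reducible, so that each can simply be deleted.

Reducers nevertheless survive in Steinberger's proof. His set is shown to be unavoidable only in \emph{internally 6-connected} triangulations, those of minimum degree five in which no circuit of length at most four has vertices on both sides and no circuit of length five has at least two vertices on each side. The other triangulations are left to a theorem of Birkhoff \cite{birkhoff}. That theorem has an induction of its own. One cuts the graph along a short circuit, replaces each side by various reducers (a chord, an identification of two vertices, a new vertex), and reconciles the resulting colorings by a case analysis of Kempe chains. The earlier proofs also rely on Birkhoff's theorem, and the recent work of Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup \cite{nearlinear,linear}, with 8202 $D$-reducible configurations, keeps short circuits as a second kind of reduction.

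In this paper we show that the second kind of reduction is unnecessary. Let $\U^+$ consist of $\U$, the vertex of degree 3 and the vertex of degree 4. We prove that \emph{a member of $\U^+$ appears in every triangulation}. This contains Steinberger's unavoidability theorem, and it gives the four-color theorem by an induction with a single step: delete a configuration, color what remains, and put the configuration back.

The idea is to use one estimate twice. To dispose of vertices of large degree, Steinberger shows that such a vertex receives at most $\frac12$ along each edge. We take an innermost short circuit, discard everything outside it, and give its vertices large degree. By Euler's formula the charge inside the circuit is more than $\frac12$ for each edge leading out to the circuit. Some charge is therefore trapped inside, and it produces a configuration there.

We should be plain about where this falls short. It is not a proof independent of \cite{st}, and it does not shrink the computation. We quote three finite verifications from that paper: the reducibility of $\U$, the machine check of hubs of degree 5 to 11, and the hand check of the bound $\frac12$. They are stated as Facts \ref{red} and \ref{local}. They contain most of the difficulty of the theorem, and we have not rerun them. In number of configurations, \cite{rsst} remains the smaller proof. What we simplify is the argument that leads from these verifications to the four-color theorem, and that argument is given here in full. None of Section 2 of \cite{st} is used.

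The tools have precedents. Discharging inside a short circuit is common in planar coloring; see for instance \cite{bgrs}. We recall from the work of Edwards, Sanders, Seymour and Thomas \cite{doublecross} the idea of running the four-color discharging on a region with boundary and bounding the loss edge by edge. Neighborhoods and configurations that are mapped into a triangulation, without being embedded in it, occur in \cite{ah2,nearlinear,apex}. We have not seen these tools used to eliminate Birkhoff's theorem.

Section 2 chooses the circuit and counts the charge inside it. Section 3 reviews $D$-reducibility; nothing in it is new, but we need to see that it requires no connectivity assumption. Section 4 carries out the discharging.

\section{Minimal Pockets}

A \emph{triangulation} is a simple graph with at least four vertices, drawn on the sphere so that all faces are triangles. We write $d(v)$ for the degree of a vertex. A \emph{disc} of a triangulation is one of the two closed regions bounded by a circuit. A vertex of the disc is \emph{interior} if it is not on that circuit.

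\begin{definition}
A \emph{pocket} is a disc whose boundary has length at most five and which has at least two interior vertices, all of degree at least five. A pocket is \emph{minimal} if it contains no other pocket.
\end{definition}

\noindent Every pocket contains a minimal one. For the rest of this section $D$ is a minimal pocket, $C$ is its boundary circuit and $X$ is its set of interior vertices.

\begin{lemma}\label{short}
Let $Q$ be a circuit in $D$ of length $k\le5$ that passes through a vertex of $X$. Then either the disc bounded by $Q$ in $D$ is divided into faces by $k-3$ chords of $Q$, or $k=5$ and some vertex is adjacent to all five vertices of $Q$.
\end{lemma}

\begin{proof}
The disc is properly contained in $D$ and its interior vertices belong to $X$, so by minimality it has at most one interior vertex. If it has none, it is a triangulated polygon. If it has one, that vertex has at least five neighbors, all on $Q$.
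\end{proof}

\noindent The following count is what takes the place of Birkhoff's coloring arguments.

\begin{lemma}\label{count}
If $b$ is the number of edges between $X$ and $C$, then
\[
\sum_{v\in X}(6-d(v))>\frac b2 .
\]
\end{lemma}

\begin{proof}
Let $n=|X|$ and let $m$ be the number of edges with both ends in $X$. By Euler's formula $D$ has $3n+|V(C)|-3$ edges that are not on $C$, so
\[
m+b\le 3n+2 .
\]
The degrees of the vertices of $X$ sum to $2m+b\ge5n$. Subtracting gives $m\ge2n-2$, which is impossible in a simple graph on two or three vertices. Hence $n\ge4$.

By planarity $m\le3n-6$. If equality held, $X$ would induce a triangulation, with $C$ lying in one of its faces. The triangle bounding that face would enclose the other $n-3$ vertices of $X$ within $D$, contrary to Lemma \ref{short}. So $m\le 3n-7$, and
\[
\sum_{v\in X}(6-d(v))-\frac b2
=6n-\frac32(m+b)-\frac m2
\ge 6n-\frac{9n+6}{2}-\frac{3n-7}{2}=\frac12 . \qedhere
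\]
\end{proof}

\section{Reducible Configurations}

We use the terminology of \cite{rsst}. A connected plane graph whose finite faces are triangles is a \emph{near-triangulation}. A \emph{configuration} $K$ is a near-triangulation $G(K)$ with an integer label $\gamma(v)$ on each vertex. The label exceeds the degree of $v$ in $G(K)$ if $v$ lies on the infinite face, and equals that degree otherwise. Deleting a cut-vertex must leave exactly two components, and the label of a cut-vertex must exceed its degree by exactly two. The members of $\U$ have all labels at least five. The two further members of $\U^+$ are single vertices labeled 3 and 4.

The \emph{free completion} $S$ of $K$ is obtained by surrounding $G(K)$ with a circuit $R$, the \emph{ring}, and triangulating the space between them with edges from $G(K)$ to $R$, so that each vertex $v$ of $G(K)$ has degree $\gamma(v)$. It exists for every configuration that we use. It is unique, since a cut-vertex has to receive one new edge in each of its two outer angles and no other vertex has more than one outer angle.

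\begin{definition}\label{appears}
A configuration $K$ \emph{appears} in a triangulation $T$ if some homeomorphism of the sphere carries $G(K)$ onto an induced subgraph of $T$, each finite face of $G(K)$ onto a face of $T$, and each vertex $v$ to a vertex of degree $\gamma(v)$.
\end{definition}

\noindent This is the definition of \cite{st} with the condition on faces added. We need that condition because $T$ may have separating triangles.

We describe reducibility in Tait's edge form, which is the form in which the computations of \cite{rsst,st} are done. The three edge colors are the nonzero elements of $\mathbb{Z}_2^2$. A \emph{tri-coloring} of $S$ gives colors to its edges so that each finite face sees all three. A set $\CC$ of assignments of colors to $E(R)$ is \emph{consistent} if the following holds for each $\kappa\in\CC$ and each two colors $\alpha\ne\beta$: the edges that $\kappa$ colors $\alpha$ or $\beta$ can be split into pairs, no two of which interleave around $R$, in such a way that exchanging $\alpha$ and $\beta$ on any set of these pairs gives a member of $\CC$.

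\begin{definition}
A configuration is \emph{$D$-reducible} if every nonempty consistent set on its ring has a member that extends to a tri-coloring of its free completion.
\end{definition}

\noindent Here is the first result that we quote. It is established by computer.

\begin{fact}[{Steinberger \cite[Section 3]{st}}]\label{red}
Every member of $\U$ is $D$-reducible.
\end{fact}

\noindent The other two members of $\U^+$ are $D$-reducible by the argument of Kempe \cite{kempe}. Indeed, in a member of a consistent set the three colors occur with the same parity. On a ring of length three each color therefore occurs once, and this extends to the wheel. On a ring of length four the possibilities, up to rotation, are $\alpha\alpha\alpha\alpha$, $\alpha\alpha\beta\beta$ and $\alpha\beta\alpha\beta$. The first two extend to the wheel. In the third, the pairs for $\alpha,\beta$ consist of consecutive edges, and an exchange on one pair produces the second.

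\begin{lemma}\label{extend}
Suppose that a $D$-reducible configuration $K$ appears in a triangulation $T$ on the vertex set $Z$. If $T-Z$ is 4-colorable, then so is $T$.
\end{lemma}

\begin{proof}
At a cut-vertex $v$ of $G(K)$, each of the two outer angles contains an edge of $T$. Otherwise an edge of $T$ would join the two components of $G(K)-v$, whereas $G(K)$ is induced. So each of these angles contains exactly one edge. It follows that the edges and faces of $T$ incident with $Z$ are arranged just as in the free completion $S$. Together with $Z$ they form an open disc $\Delta$, a copy of $S$ without its ring $R$. Each edge of $R$ corresponds to an edge of $T-Z$, although two edges of $R$ may correspond to the two sides of the same edge.

Call an assignment of colors to the edges of $T-Z$ \emph{good} if every face of $T$ outside $\Delta$ sees all three colors. One exists: color the vertices of $T-Z$ properly with $\mathbb{Z}_2^2$ and give each edge the sum of the colors of its ends. Let $\CC$ be the nonempty set of assignments induced on $R$ by good ones.

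To see that $\CC$ is consistent, fix a good assignment and two colors $\alpha,\beta$. In each face outside $\Delta$ join the midpoints of the edges colored $\alpha$ and $\beta$ by an arc. These arcs and the midpoints of all edges colored $\alpha$ or $\beta$ make up disjoint closed curves and paths, where a path may be a single point. The paths avoid $\Delta$ and pair off the edges of $R$ colored $\alpha$ or $\beta$. If two pairs interleaved, we could close up their paths inside $\Delta$ to get two closed curves on the sphere crossing exactly once, which is impossible. Exchanging $\alpha$ and $\beta$ along any set of the paths gives another good assignment. Thus $\CC$ is consistent.

By $D$-reducibility some good assignment extends to $T$ so that every face sees all three colors. The colors then sum to zero around each face, and hence along each closed walk. Fix a root, and color each vertex by the sum along a walk to it from the root. Adjacent vertices get different elements of $\mathbb{Z}_2^2$.
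\end{proof}

\section{Discharging}

The remaining results that we quote concern labeled graphs of radius two. A \emph{cartwheel} $W$ is a near-triangulation whose vertices are a \emph{hub}, an induced circuit of \emph{spokes}, which are the neighbors of the hub, and an induced circuit bounding the infinite face, which we call the \emph{rim}. Each vertex has an integer label $\gamma\ge5$, and the hub and the spokes are labeled by their degrees.

The graph of $W$ is determined by the cyclic sequence of the degrees of the spokes. A spoke of degree $g$ has $g-3\ge2$ consecutive neighbors on the rim. It shares the first with the preceding spoke and the last with the following spoke, and there is no other sharing. In particular every triangle of $W$ bounds a finite face, and a rim vertex has three or four neighbors. A configuration \emph{appears} in $W$ if a homeomorphism of the plane carries it onto an induced subgraph of $W$ with the same labels.

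A \emph{rule} consists of a positive value, a near-triangulation with an interval of permitted labels at each vertex, and two adjacent vertices called the source and the sink. Every vertex of the rule is within distance two of the source and within distance two of the sink. We use the 42 rules of \cite[Section 4]{st}. Let $u,w$ be adjacent vertices of $W$, one of them the hub. For each rule, count the induced subgraphs of $W$ that are copies of it under a homeomorphism of the plane, with source $u$, sink $w$ and permitted labels. Multiply by the value of the rule and sum over the rules. The result, $o_W(u,w)\ge0$, is the charge sent from $u$ to $w$.

\begin{fact}[{Steinberger \cite[Section 4]{st}}]\label{local}
Let $W$ be a cartwheel with hub $u$ in which no member of $\U$ appears.
\begin{enumerate}
\item[(i)] If $\gamma(u)\le11$, then, summing over the spokes $w$,
\[
6-\gamma(u)\le\sum_w\bigl(o_W(u,w)-o_W(w,u)\bigr).
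\]
\item[(ii)] If $\gamma(u)\ge12$, then $o_W(w,u)\le\frac12$ for every spoke $w$.
\end{enumerate}
\end{fact}

\noindent Part (i) is what Steinberger's machine-readable scripts verify. Part (ii) is the case analysis in the proof of his Lemma 4.4. That lemma is worded for an edge of a triangulation, but its proof inspects only the rules that apply at the edge and the configurations they force. It is in this local form that he uses it, to obtain his Lemma 4.3 for cartwheels with a large hub. Note that the inequality of (i) also holds when $\gamma(u)\ge12$, since by (ii) its right side is then at least $-\gamma(u)/2\ge 6-\gamma(u)$.

We will deduce the following.

\begin{theorem}\label{main}
For every pocket of a triangulation $T$, some member of $\U$ appears in $T$ with all its vertices in the interior of the pocket.
\end{theorem}

\begin{corollary}\label{four}
In every triangulation there appears one of the 2824 $D$-reducible configurations of $\U^+$. If the minimum degree is five, a member of $\U$ appears. Every loopless planar graph is 4-colorable.
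\end{corollary}

\begin{proof}[Proof of Corollary \ref{four} from Theorem \ref{main}]
A triangulation with no vertex of degree 3 or 4 has minimum degree five and at least six vertices. The complement of any face is then a pocket. This proves the first two statements. For the third, take a counterexample with as few vertices as possible. After removing parallel edges and adding new edges we may assume that it is a triangulation. Some member of $\U^+$ appears in it, and Lemma \ref{extend} colors it.
\end{proof}

It remains to prove Theorem \ref{main}. We may assume that the pocket is minimal, and we use $D$, $C$, $X$ and $b$ as in Section 2. Fix an integer $M\ge12$ greater than every label that occurs in $\U$. Discard the part of $T$ outside $D$ and draw $D$ in the plane. Surround it with a new circuit, and triangulate the annulus by edges between the two circuits so that each vertex of $C$ gains $M$ neighbors. Do the same to the new boundary, and so on indefinitely. The result is an infinite simple triangulation $T^*$ of the plane. The vertices of $X$ have the same degrees as in $T$, all other vertices have finite degree at least $M$, and every edge between two vertices of $D$ lies in $D$. From now on degrees are taken in $T^*$.

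We make no claim that the vertices near a vertex $v$ of $T^*$ induce a cartwheel. Instead we unfold them. Let $W_v$ be the cartwheel whose spokes have, in clockwise order, the degrees of the neighbors of $v$. Define $\pi\colon W_v\to T^*$ by sending the hub to $v$ and the spokes to the corresponding neighbors, and then matching the neighbors of each spoke with those of its image in clockwise order, starting from the hub. A rim vertex shared by two spokes gets the same image from both: if the spokes go to $a$ and $a'$, it goes to the third vertex of the face on $aa'$ other than $vaa'$. Label each vertex $z$ of $W_v$ by $d(\pi(z))$.

The map $\pi$ takes edges to edges and finite faces to faces, preserving orientation. At the hub and at each spoke it is a bijection on the incident edges and on the incident faces, so these can be lifted from $T^*$. We need two more of its properties. The first says that the two ends of an edge agree on how much charge it carries.

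\begin{lemma}\label{agree}
Let $uw$ be an edge of $T^*$, and use the same letters for the corresponding hub and spoke in $W_u$ and in $W_w$. Then $o_{W_u}(u,w)=o_{W_w}(u,w)$.
\end{lemma}

\begin{proof}
Let $uwp$ and $uwq$ be the two faces on $uw$. In $W_u$ let $B$ be the subgraph formed by the finite faces incident with the hub $u$ or with one of the spokes $p,w,q$. Its vertices are the hub, all the spokes, and the path $A$ of rim vertices adjacent to $p$, $w$ or $q$. There are at least two other spokes, so $A$ misses a rim vertex and $B$ is an induced subgraph. The neighbors of $w$ on the rim are not ends of $A$, because $p$ and $q$ each have at least two rim neighbors. Hence $B$ contains every vertex within distance two of $w$, and so contains every copy of a rule counted by $o_{W_u}(u,w)$.

Now $B$ is the free completion of the two triangles $uwp$, $uwq$ with labels $d(u),d(w),d(p),d(q)$. The labels on its ring are found by reading the degrees of the neighbors of $u,w,p,q$ in $T^*$ in clockwise order. This description does not depend on which of $u$ and $w$ is the hub. The same argument in $W_w$ therefore shows that $o_{W_w}(u,w)$ is computed in the same labeled plane graph $B$.
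\end{proof}

\noindent The second property says that over $X$ the unfolding is faithful.

\begin{lemma}\label{embed}
Let $v$ be a vertex of $D$ and let $Y$ be the set of vertices of $W_v$ that $\pi$ maps into $X$. Then $\pi$ is injective on $Y$, and two vertices of $Y$ are adjacent whenever their images are.
\end{lemma}

\begin{proof}
Every walk of length at most two from $v$ lifts uniquely to a walk from the hub, and every vertex of $W_v$ is the end of such a lift. If the walk ends in $X$ then it lies in $D$. Lemma \ref{short} therefore applies to each of the circuits below.

For injectivity we show that all such walks to a given $z\in X$ have lifts with the same end. This is clear if $z=v$. If $z$ is adjacent to $v$ and $vaz$ is a walk, then the triangle $vaz$ bounds a face. This face lifts at the hub, so the lifts of $vaz$ and $vz$ end at the same spoke. Finally let $z$ be at distance two from $v$, and let $vaz$ and $va'z$ be different walks. The circuit $vaza'$ is divided into two faces by a chord, which must be $aa'$. So $a$ and $a'$ lift to consecutive spokes, and both lifted walks end at the rim vertex that these spokes share.

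Now let $\tilde y,\tilde z\in Y$ have adjacent images $y,z$. If $\tilde y$ is the hub or a spoke, then the edge $yz$ lifts at $\tilde y$, and by injectivity the lift ends at $\tilde z$. We may thus assume that both $\tilde y$ and $\tilde z$ are on the rim. By injectivity again, neither $y$ nor $z$ is equal or adjacent to $v$.

We claim that $v,y,z$ have a common neighbor. Suppose not, and choose walks $vay$ and $va'z$. Then $vayza'$ is a circuit of length five whose only possible chord is $aa'$. As it does not have two chords, Lemma \ref{short} gives a vertex adjacent to all five of its vertices, a contradiction. So let $c$ be a common neighbor. The triangle $cyz$ bounds a face, which lifts at the spoke corresponding to $c$. By injectivity the other two vertices of the lifted face are $\tilde y$ and $\tilde z$, so these are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
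Write $t(u,w)\ge0$ for the common value in Lemma \ref{agree}. Suppose that no member of $\U$ appears in $W_v$ for any vertex $v$ of $D$. By Fact \ref{local} and the note following it, each $u\in X$ satisfies
\[
6-d(u)\le\sum_w\bigl(t(u,w)-t(w,u)\bigr),
\]
where $w$ runs over the neighbors of $u$. Add these inequalities. The edges with both ends in $X$ cancel. Each of the $b$ remaining edges joins some $u\in X$ to a vertex $w$ of $C$. Since $d(w)\ge12$, Fact \ref{local}(ii) applied to $W_w$ shows that this edge contributes at most $\frac12$. Thus
\[
\sum_{u\in X}(6-d(u))\le\frac b2,
\]
contradicting Lemma \ref{count}.

So some $K\in\U$ appears in $W_v$ for a vertex $v$ of $D$. Its labels are less than $M$, so $\pi$ maps all its vertices into $X$. By Lemma \ref{embed}, $\pi$ takes this copy of $G(K)$ isomorphically onto an induced subgraph of $T$, and the labels are the degrees in $T$. The map $\pi$ preserves the cyclic order of the edges at each vertex. At the hub and the spokes this holds by construction, and the three or four edges at a rim vertex go to consecutive edges at a vertex of degree at least five. Since $G(K)$ is connected, the isomorphism extends to a homeomorphism of the sphere. Finally, the finite faces of the copy are faces of $W_v$, and $\pi$ takes them to faces of $D$ with the same orientation. Hence $K$ appears in $T$, with all its vertices in $X$.
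\end{proof}

\end{document}
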